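\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\BUC}{BUC}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\scS}{\mathscr{S}}

\begin{document}
\title[A short proof for distributionally robust random walks]{A short proof of the scaling limit for distributionally robust random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartl, Eckstein, and Kupper showed that a random walk whose steps may deviate in Wasserstein distance from those of a L\'evy process has a scaling limit, and that the limit solves the PDE of this process with uncertain drift. We give a short proof. Each deviation is split into its mean, which acts as a drift, and a centered remainder, whose accumulated effect is controlled by an elementary moment inequality. Neither measurable selections nor comparison principles are needed. The proof covers the convex version of the theorem and yields a dimension-free rate of convergence.
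\end{abstract}

\maketitle

\section{Introduction and main results}

A L\'evy process that serves as a model is rarely known exactly. One may account for this by letting its parameters vary in a given set, which leads to nonlinear L\'evy processes, see, e.g., \cite{DKN}. In discrete time one can be less restrictive and admit every transition probability that is close to the reference one. Bartl, Eckstein, and Kupper \cite{BEK} proved that, as the time steps shrink, all that remains of this nonparametric uncertainty is an uncertain drift. The purpose of this note is to prove their theorem by a direct comparison of the two kinds of uncertainty.

Let $(X_t)_{t\geq0}$ be an $\R^d$-valued L\'evy process with $X_0=0$ and marginal laws $(\mu_t)_{t\geq 0}$. Its generator on $C_0(\R^d)$, the space of continuous functions vanishing at infinity, is denoted by $A^\mu$ and has domain $D(A^\mu)$. Fix $p\in(1,\infty)$ and $\delta\geq0$, and write $\W_p$ for the $p$-th Wasserstein distance.\footnote{For Borel probabilities $\mu,\nu$ on $\R^d$, the distance $\W_p(\mu,\nu)\in[0,\infty]$ is the infimum of $\|Z\|_p:=E[|Z|^p]^{1/p}$ over all pairs of random vectors $(\xi,Z)$ with $\xi\sim\mu$ and $\xi+Z\sim\nu$. Here $|\cdot|$ is the Euclidean norm. The infimum is attained \cite[Theorem 4.1]{Villani}, and we call a minimizing pair \emph{optimal}.}
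A step of length $h$ of the robust random walk is described by the operator
\[
S(h)f(x):=\sup\Big\{\int_{\R^d} f(x+y)\,\nu(dy) : \W_p(\mu_h,\nu)\leq\delta h\Big\},
\]
and the walk on the $n$-th dyadic grid by the composition
\begin{equation}\label{eq:dyadic}
\scS^n(t):=S(2^{-n})^k\,S(t-k2^{-n}),\qquad\text{where } k:=\lfloor 2^nt\rfloor .
\end{equation}
The following two statements are the main results of \cite{BEK}, where $\mu_1$ is in addition assumed to have a finite $p$-th moment.

\begin{proposition}[Semigroup]\label{prop:semigroup.intro}
For all $t\geq0$ and $f\in C_0(\R^d)$, the uniform limit $\scS(t)f:=\lim_{n\to\infty}\scS^n(t)f$ exists. Moreover,
\begin{enumerate}[(i)]
\item $(\scS(t))_{t\geq0}$ is a strongly continuous semigroup on $C_0(\R^d)$,
\item each $\scS(t)$ is a monotone and sublinear contraction with $\scS(t)0=0$.
\end{enumerate}
\end{proposition}

\begin{theorem}[Feynman-Kac]\label{thm:pde.intro}
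For every $f\in C_0(\R^d)$, the function $u(t,x):=\scS(t)f(x)$ is a viscosity solution of
\[
\begin{cases}
\partial_t u=A^\mu u+\delta|\nabla u| &\text{on }(0,\infty)\times\R^d,\\
u(0,\cdot)=f &\text{on }\R^d.
\end{cases}
\]
\end{theorem}

Viscosity solutions are understood exactly as in \cite{BEK}; the definition precedes Theorem \ref{thm:pde.convex}.

\begin{remark}
The reason behind the theorem is a law of large numbers. In each step the walk adds to the L\'evy increment a displacement $Z$ with $\|Z\|_p\leq\delta h$. The mean $E[Z]$ is a drift of speed at most $\delta$. The remainders $Z-E[Z]$ are $t/h$ centered terms of size $h$, so their sum should be of size $h^{1-1/r}$ in $L^r$, where
\[
r:=\min\{p,2\}.
\]
Lemma \ref{lem:key} makes this rigorous without constructing the walk: the sum of the remainders is carried through the backward recursion as an additional variable. As a by-product, for bounded $L$-Lipschitz $f$ we obtain
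\[
\|\scS^n(t)f-\scS(t)f\|_\infty\leq 4\delta L\,t^{1/r}\,2^{-n(1-1/r)} .
\]
The speed of this convergence was asked about in \cite{BEK}. We do not claim that the exponent is optimal.
\end{remark}

In Section \ref{sec:proofs} we prove the more general convex version of these results, also due to \cite{BEK}, in which the ball is replaced by a penalty.

\vspace{1em}
\noindent
{\bf Related literature and comparison of proofs.}
The proof in \cite{BEK} rests on the inequality $S(s)S(t)\leq S(s+t)$, which is obtained by gluing optimal couplings that have been selected measurably in the state variable. Tightness and the Arzel\`a-Ascoli theorem then give uniform convergence, an approximation argument gives the semigroup law, and the generator is found by an expansion along optimal couplings. The same monotonicity underlies the extensions to Markov processes in \cite{FKN23} and to controlled processes in \cite{NNPS}. A second approach identifies the limit by a comparison principle for convex monotone semigroups, see \cite{BDKN,FKN26}; the latter paper allows for general penalties and computes the generator without moment conditions. Rates for abstract schemes of this type are studied in \cite{BJKL}. None of these tools is used below.

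The closest work is that of Kupper, Nendel, and Sgarabottolo \cite{KNS}. They enclose the value of a drift control problem between the iterates of the two products of the L\'evy semigroup and the Hopf-Lax semigroup. We take this enclosure from them, and Lemma \ref{lem:refinement} is their argument adapted to unequal time steps. Their upper product corresponds to a penalty that is a transport cost, that is, to a constraint or charge on each individual displacement. This includes multiples of $\W_p^p$ and balls for $\W_\infty$, but not the $\W_p$-balls of Theorem \ref{thm:pde.intro}, see Remark \ref{rem:gap}.

Our contribution is Lemma \ref{lem:key}, which closes this gap and is the only place where the Wasserstein distance is estimated. It uses the classical inequality of von Bahr and Esseen \cite{vBE}, whose proof we include. Centering combined with an inequality of this kind was used by Hu, Li, and Li \cite{HLL} for Peng's law of large numbers, and the additional variable is in the spirit of the doubling of variables from viscosity theory. The lemma shows directly that the limit is the Nisio semigroup \cite{Nisio,DKN} for drift uncertainty, a connection already made in \cite{FKN23}.

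\section{Convex version and proof of main results}\label{sec:proofs}

Let $\varphi\colon[0,\infty)\to[0,\infty]$ be convex with $\varphi(0)=0$ and $\varphi(v)/v\to\infty$ as $v\to\infty$. Then $\varphi$ is nondecreasing, and
\[
R_L:=\sup\{v\geq0:\varphi(v)\leq Lv\}<\infty\qquad\text{for every }L\geq0 .
\]
In the conjugate $\varphi^\ast(y):=\sup_{v\geq0}(vy-\varphi(v))$, only $v\leq R_L$ matter if $0\leq y\leq L$. Hence $\varphi^\ast$ is continuous on $[0,\infty)$ and $0\leq\varphi^\ast(L)\leq LR_L$. For $t>0$ we set
\begin{equation}\label{eq:def.S}
S(t)f(x):=\sup_{\nu\,:\,\W_p(\mu_t,\nu)<\infty}\Big(\int_{\R^d}f(x+y)\,\nu(dy)-t\varphi\Big(\frac{\W_p(\mu_t,\nu)}{t}\Big)\Big).
\end{equation}
This contains the setting of \cite[Section 2]{BEK}. There, $\varphi\not\equiv0$ and $v\mapsto\varphi(v^{1/p})$ is convex, so that $\varphi(v)\geq(v/v_0)^p\varphi(v_0)$ for $v\geq v_0>0$ and $\varphi$ is superlinear. Also $\mu_t$ has a finite $p$-th moment there, so that the supremum runs over all $\nu$ with finite $p$-th moment. The introduction corresponds to $\varphi=\infty1_{(\delta,\infty)}$, for which $\varphi^\ast(y)=\delta y$ and $R_L=\delta$.

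We compare $S(t)$ with the operator $J(t):=Q(t)P(t)$, where
\[
P(t)f(x):=E[f(x+X_t)],\qquad Q(t)f(x):=\sup_{a\in\R^d}\big(f(x+ta)-t\varphi(|a|)\big).
\]
Thus $J(t)$ optimizes over constant drifts only. At $t=0$ all four operators are the identity. For a partition $\pi$ of $[0,t]$ into consecutive intervals of lengths $h_1,\dots,h_n$, we write $|\pi|:=\max_ih_i$ and
\[
S_\pi:=S(h_1)\cdots S(h_n),\qquad J_\pi:=J(h_1)\cdots J(h_n).
\]
In particular, the operator $\scS^n(t)$ in \eqref{eq:dyadic} equals $S_\pi$ for a partition with $|\pi|\leq2^{-n}$.

We work on the space $\BUC(\R^d)$ of bounded uniformly continuous functions, in which the bounded Lipschitz functions are dense. Each $T\in\{S(t),P(t),Q(t)\}$ has the form $Tf(x)=\sup_\nu(\int f(x+y)\,\nu(dy)-\alpha(\nu))$ with $\min\alpha=0$. Therefore $T$ is monotone and convex, $T0=0$, and
\[
|Tf(x)-Tg(y)|\leq\|f(x+\cdot)-g(y+\cdot)\|_\infty .
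\]
So $T$ is a contraction on $\BUC(\R^d)$ that does not increase Lipschitz constants. All these properties pass to compositions and uniform limits, and we use them freely. An inequality between operators means that it holds pointwise for every $f\in\BUC(\R^d)$. We begin with some standard facts.

\begin{lemma}\label{lem:PQ}
Both $P$ and $Q$ are strongly continuous semigroups on $\BUC(\R^d)$ that leave $C_0(\R^d)$ invariant. For all $s,t\geq0$, we have $\mathrm{id}\leq Q(t)$ and
\begin{equation}\label{eq:commute}
Q(s)P(t)\leq P(t)Q(s).
\end{equation}
If $f$ is bounded and $L$-Lipschitz, then $\|Q(t)f-f\|_\infty\leq tLR_L$.
\end{lemma}

\begin{proof}
The claims on $P$ follow from $\mu_s\ast\mu_t=\mu_{s+t}$, from $X_t\to0$ in probability as $t\downarrow0$, and from dominated convergence. For $s,t>0$,
\[
Q(s)Q(t)f(x)=\sup_{a,b\in\R^d}\big(f(x+sa+tb)-s\varphi(|a|)-t\varphi(|b|)\big).
\]
As $\varphi(|\cdot|)$ is convex, nothing is lost if both $a$ and $b$ are replaced by $(sa+tb)/(s+t)$. Hence $Q(s)Q(t)=Q(s+t)$. The choice $a=0$ gives $f\leq Q(t)f$. For $L$-Lipschitz $f$ we have $Q(t)f\leq f+t\varphi^\ast(L)\leq f+tLR_L$, and strong continuity follows by density. Only those $a$ with $t\varphi(|a|)\leq2\|f\|_\infty$ matter in $Q(t)f$. They form a bounded set, so $Q(t)$ preserves $C_0(\R^d)$. Finally, \eqref{eq:commute} says that a supremum of expectations is at most the expectation of the supremum.
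\end{proof}

The heart of the proof is that, on fine partitions, arbitrary perturbations achieve hardly more than drifts.

\begin{lemma}\label{lem:key}
Let $f$ be bounded and $L$-Lipschitz, and let $\pi$ be a partition of $[0,t]$. Then
\[
J_\pi f\leq S_\pi f\leq J_\pi f+4LR_L\,t^{1/r}|\pi|^{1-1/r}.
\]
\end{lemma}

\begin{proof}
The translate of $\mu_h$ by $ha$ has distance at most $h|a|$ from $\mu_h$. Hence $J(h)\leq S(h)$, which gives the first inequality.

For the second one we use that, for $m\in\R^d$ and every centered $Y\in L^r$,
\begin{equation}\label{eq:vBE}
E[|m+Y|^r]\leq|m|^r+2E[|Y|^r].
\end{equation}
Indeed, since $s\mapsto s^{r/2}$ is concave and subadditive, the parallelogram law yields
\[
|m+Y|^r+|m-Y|^r\leq2(|m|^2+|Y|^2)^{r/2}\leq2|m|^r+2|Y|^r,
\]
while $E[|m-Y|^r]\geq|m|^r$ by Jensen's inequality.

Set $R:=R_L$. For $F,G\in\BUC(\R^d)$ and $c\geq0$, write $F\preceq_cG$ if
\[
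F(x+m)\leq G(x)+L(|m|^r+c)^{1/r}\qquad\text{for all }x,m\in\R^d.
\]
We claim that, for $L$-Lipschitz $F$ and $h>0$,
\begin{equation}\label{eq:step}
F\preceq_cG\quad\Longrightarrow\quad S(h)F\preceq_{c+(4Rh)^r}J(h)G .
\end{equation}
Let $\nu$ be a competitor in the supremum defining $S(h)F(x+m)$, and let $(\xi,Z)$ be optimal for $\W_p(\mu_h,\nu)$. Passing from $\mu_h$ to $\nu$ gains at most $L\|Z\|_p$ and costs $h\varphi(\|Z\|_p/h)$, so we may assume that $\|Z\|_p\leq Rh$. Decompose
\[
Z=ha+Y,\qquad\text{where } ha:=E[Z].
\]
Then $|a|\leq\|Z\|_p/h$ and $\|Y\|_r\leq2Rh$, so that $2E[|Y|^r]\leq(4Rh)^r$. We apply $F\preceq_cG$ with $x+ha+\xi$ in place of $x$ and $m+Y$ in place of $m$. Together with Jensen's inequality and \eqref{eq:vBE}, this gives
\begin{align*}
&E[F(x+m+\xi+Z)]-h\varphi(\|Z\|_p/h)\\
&\qquad\leq E[G(x+ha+\xi)]-h\varphi(|a|)+L\,E\big[(|m+Y|^r+c)^{1/r}\big]\\
&\qquad\leq J(h)G(x)+L\big(|m|^r+c+(4Rh)^r\big)^{1/r}.
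\end{align*}
Taking the supremum over $\nu$ proves \eqref{eq:step}.

Now start from $f\preceq_0f$ and apply \eqref{eq:step} with $h=h_n,\dots,h_1$. We obtain $S_\pi f\preceq_cJ_\pi f$ with $c=(4R)^r\sum_ih_i^r\leq(4R)^rt|\pi|^{r-1}$. It remains to set $m=0$.
\end{proof}

From here on, we only need to study the operators $J_\pi$. The next lemma follows \cite[Lemma 2.1 and Section 3]{KNS}.

\begin{lemma}\label{lem:refinement}
Let $\pi$ be a partition of $[0,t]$ and let $\pi'$ be a refinement of $\pi$. Then
\[
Q(t)P(t)\leq J_\pi\leq P(t)Q(t)\qquad\text{and}\qquad J_\pi\leq J_{\pi'}\leq J_\pi Q(|\pi|).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:commute} and monotonicity, the product $J_\pi$ decreases when all factors $Q$ are moved to the left, and increases when they are moved to the right. This is the first claim.

Write $J_{\pi'}=K_1\cdots K_n$, where $K_i$ collects the steps within the $i$-th interval of $\pi$. By the first claim, $J(h_i)\leq K_i\leq P(h_i)Q(h_i)$, and so $J_\pi\leq J_{\pi'}$. With $H:=|\pi|$, another application of \eqref{eq:commute} shows that
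\[
Q(H)K_i\leq Q(h_i)Q(H-h_i)P(h_i)Q(h_i)\leq Q(h_i)P(h_i)Q(H)=J(h_i)Q(H).
\]
Using this for $i=1,\dots,n$, we get $J_{\pi'}\leq Q(H)K_1\cdots K_n\leq J_\pi Q(H)$.
\end{proof}

We can now prove the convex version of Proposition \ref{prop:semigroup.intro}, for arbitrary partitions.

\begin{proposition}\label{prop:semigroup.convex}
For all $t\geq0$ and $f\in\BUC(\R^d)$, the uniform limits
\[
\scS(t)f:=\lim_{|\pi|\to0}S_\pi f=\lim_{|\pi|\to0}J_\pi f
\]
over partitions of $[0,t]$ exist and coincide. Moreover,
\begin{enumerate}[(i)]
\item $\scS(t)$ is a monotone and convex contraction that preserves $C_0(\R^d)$, and $\scS(t)0=0$,
\item $Q(t)P(t)\leq\scS(t)\leq P(t)Q(t)$,
\item $\scS(0)=\mathrm{id}$ and $\scS(s)\scS(t)=\scS(s+t)$ for all $s\geq0$,
\item $t\mapsto\scS(t)f$ is continuous with respect to $\|\cdot\|_\infty$,
\item $\|S_\pi f-\scS(t)f\|_\infty\leq4LR_L\,t^{1/r}|\pi|^{1-1/r}$ if $f$ is $L$-Lipschitz.
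\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:refinement} and contractivity, every refinement $\pi'$ of $\pi$ satisfies
\begin{equation}\label{eq:cauchy}
0\leq J_{\pi'}f-J_\pi f\leq\|Q(|\pi|)f-f\|_\infty .
\end{equation}
Any two partitions have a common refinement, so $J_\pi f$ is Cauchy as $|\pi|\to0$. By Lemma \ref{lem:key}, $S_\pi f$ has the same limit if $f$ is Lipschitz, and by density and contractivity this extends to all $f$.

Properties (i) and (ii) are inherited from $J_\pi$. For (iii), concatenate partitions $\pi$ of $[0,s]$ and $\sigma$ of $[0,t]$. As their meshes tend to zero, $J_\pi J_\sigma f\to\scS(s+t)f$, and also
\[
\|J_\pi J_\sigma f-\scS(s)\scS(t)f\|_\infty\leq\|J_\sigma f-\scS(t)f\|_\infty+\|J_\pi\scS(t)f-\scS(s)\scS(t)f\|_\infty\to0 .
\]
For (iv), note that $\|\scS(t+h)f-\scS(t)f\|_\infty\leq\|\scS(h)f-f\|_\infty$, which tends to zero as $h\downarrow0$ by (ii) and Lemma \ref{lem:PQ}. Finally, if $f$ is $L$-Lipschitz, letting $|\pi'|\to0$ in \eqref{eq:cauchy} gives $0\leq\scS(t)f-J_\pi f\leq|\pi|LR_L$. Since $|\pi|\leq t^{1/r}|\pi|^{1-1/r}$, this and Lemma \ref{lem:key} yield (v).
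\end{proof}

Proposition \ref{prop:semigroup.intro} follows: for $\varphi=\infty1_{(\delta,\infty)}$ the operators $J_\pi$ are positively homogeneous, so that $\scS(t)$ is sublinear.

The generator can be read off from (ii). Let $C_0^1(\R^d)$ consist of the continuously differentiable $g$ such that $g$ and $\nabla g$ vanish at infinity. Below, $o(h)$ refers to the supremum norm as $h\downarrow0$.

\begin{proposition}\label{prop:generator}
Let $g\in D(A^\mu)\cap C_0^1(\R^d)$, and let $g_h,w\in C_0(\R^d)$ satisfy $g_h=g+hw+o(h)$. Then
\[
\scS(h)g_h=g+h\big(w+A^\mu g+\varphi^\ast(|\nabla g|)\big)+o(h).
\]
In particular, $(\scS(h)g-g)/h\to A^\mu g+\varphi^\ast(|\nabla g|)$ uniformly.
\end{proposition}

\begin{proof}
It suffices to show that
\begin{align}
P(h)g_h&=g+h(w+A^\mu g)+o(h),\label{eq:expand.P}\\
Q(h)g_h&=g+h\big(w+\varphi^\ast(|\nabla g|)\big)+o(h).\label{eq:expand.Q}
\end{align}
Indeed, both right-hand sides are again of the assumed form, with another $w\in C_0(\R^d)$. The two expansions can thus be applied one after the other in either order. So $Q(h)P(h)g_h$ and $P(h)Q(h)g_h$ both have the asserted expansion, and $\scS(h)g_h$ lies between them.

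By contractivity we may take $g_h=g+hw$. Then \eqref{eq:expand.P} holds because $P(h)$ is linear, $g\in D(A^\mu)$, and $P(h)w\to w$. For \eqref{eq:expand.Q}, compare
\begin{align*}
\frac{Q(h)g_h(x)-g(x)}{h}&=\sup_{a\in\R^d}\Big(\frac{g(x+ha)-g(x)}{h}+w(x+ha)-\varphi(|a|)\Big),\\
w(x)+\varphi^\ast(|\nabla g(x)|)&=\sup_{a\in\R^d}\big(a\cdot\nabla g(x)+w(x)-\varphi(|a|)\big).
\end{align*}
In both suprema, any $a$ with $\varphi(|a|)>\|\nabla g\|_\infty|a|+2\|w\|_\infty$ does worse than $a=0$. The remaining $a$ form a bounded set which depends neither on $x$ nor on $h$. On this set the difference of the two brackets tends to zero uniformly in $a$ and $x$, since $\nabla g$ and $w$ are uniformly continuous.
\end{proof}

We use the notion of solution from \cite{BEK,DKN}. A \emph{test function} is a map $v\colon(0,\infty)\to C_0(\R^d)$ that is differentiable in the supremum norm and takes values in $D(A^\mu)\cap C_0^1(\R^d)$. A continuous map $u\colon[0,\infty)\to C_0(\R^d)$ with $u(0)=f$ is a \emph{viscosity subsolution} of \eqref{eq:PDE} below if
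\begin{equation}\label{eq:sub}
\partial_tv(t,x)\leq A^\mu v(t)(x)+\varphi^\ast(|\nabla v(t,x)|)
\end{equation}
whenever $v$ is a test function with $u\leq v$ and $u(t,x)=v(t,x)$, where $t>0$ and $x\in\R^d$. \emph{Supersolutions} are defined by reversing both inequalities, and a \emph{viscosity solution} has both properties.

\begin{theorem}\label{thm:pde.convex}
For every $f\in C_0(\R^d)$, the function $u(t,x):=\scS(t)f(x)$ is a viscosity solution of
\begin{equation}\label{eq:PDE}
\begin{cases}
\partial_tu=A^\mu u+\varphi^\ast(|\nabla u|)&\text{on }(0,\infty)\times\R^d,\\
u(0,\cdot)=f&\text{on }\R^d.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:semigroup.convex}, $u\colon[0,\infty)\to C_0(\R^d)$ is continuous and $u(0)=f$. Let $v$ be a test function with $u\leq v$ and $u(t,x)=v(t,x)$. We use the semigroup law, monotonicity, and Proposition \ref{prop:generator} with $g=v(t)$, $w=-\partial_tv(t)$, and $g_h=v(t-h)$. For $0<h<t$ they give
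\begin{align*}
v(t,x)&=\scS(h)u(t-h)(x)\leq\scS(h)v(t-h)(x)\\
&=v(t,x)+h\big(-\partial_tv(t,x)+A^\mu v(t)(x)+\varphi^\ast(|\nabla v(t,x)|)\big)+o(h).
\end{align*}
This implies \eqref{eq:sub}. If instead $u\geq v$, the single inequality in this display is reversed, and so is \eqref{eq:sub}.
\end{proof}

Theorem \ref{thm:pde.intro} is the case $\varphi^\ast(y)=\delta y$. As in \cite{BEK}, uniqueness of viscosity solutions is not part of the statement; we refer to the discussion at the end of that paper.

\begin{remark}\label{rem:gap}
One cannot prove Lemma \ref{lem:key} by showing that $S(h)f\leq P(h)Q(h)f+o(h)$ for Lipschitz $f$ and summing the errors, because this inequality is false. Let $X$ be a one-dimensional Brownian motion, $\varphi=\infty1_{(\delta,\infty)}$ with $\delta>0$, and $f(x)=\min\{x^+,1\}$. At $x=0$, the function $P(h)Q(h)f$ exceeds $P(h)f$ by $\frac12\delta h+o(h)$. The admissible displacement $Z=2^{1/p}\delta h\,1_{\{X_h>0\}}$ gains the larger amount $2^{1/p}\cdot\frac12\delta h+o(h)$. The variable $m$ in \eqref{eq:step} is what allows such errors to cancel over many steps.
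\end{remark}

\begin{thebibliography}{99}

\bibitem{BEK}
D.~Bartl, S.~Eckstein, and M.~Kupper.
Limits of random walks with distributionally robust transition probabilities.
\emph{Electron. Commun. Probab.}, 26, paper no.~28, 2021. arXiv:2007.08815.

\bibitem{BDKN}
J.~Blessing, R.~Denk, M.~Kupper, and M.~Nendel.
Convex monotone semigroups and their generators with respect to $\Gamma$-convergence.
arXiv:2202.08653, 2022.

\bibitem{BJKL}
J.~Blessing, L.~Jiang, M.~Kupper, and G.~Liang.
Convergence rates for Chernoff-type approximations of convex monotone semigroups.
arXiv:2310.09830, 2023.

\bibitem{DKN}
R.~Denk, M.~Kupper, and M.~Nendel.
A semigroup approach to nonlinear L\'evy processes.
\emph{Stochastic Process. Appl.}, 130:1616--1642, 2020.

\bibitem{FKN23}
S.~Fuhrmann, M.~Kupper, and M.~Nendel.
Wasserstein perturbations of Markovian transition semigroups.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 59(2):904--932, 2023.

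\bibitem{FKN26}
S.~Fuhrmann, M.~Kupper, and M.~Nendel.
An optimal transport foundation for a class of dynamically consistent risk measures.
arXiv:2605.21759, 2026.

\bibitem{HLL}
M.~Hu, X.~Li, and X.~Li.
A note on the convergence rate of Peng's law of large numbers under sublinear expectations.
arXiv:2107.02465, 2021.

\bibitem{KNS}
M.~Kupper, M.~Nendel, and A.~Sgarabottolo.
Hopf-Lax approximation for value functions of L\'evy optimal control problems.
arXiv:2501.16846, 2025.

\bibitem{NNPS}
M.~Nendel, A.~Neufeld, K.~Park, and A.~Sgarabottolo.
Scaling limits of multi-period distributionally robust optimization problems.
arXiv:2511.20126, 2025.

\bibitem{Nisio}
M.~Nisio.
On a non-linear semi-group attached to stochastic optimal control.
\emph{Publ. Res. Inst. Math. Sci.}, 12(2):513--537, 1976.

\bibitem{Villani}
C.~Villani.
\emph{Optimal Transport: Old and New}.
Springer, Berlin, 2009.

\bibitem{vBE}
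B.~von Bahr and C.-G.~Esseen.
Inequalities for the $r$th absolute moment of a sum of random variables, $1\leq r\leq2$.
\emph{Ann. Math. Statist.}, 36:299--303, 1965.

\end{thebibliography}

\end{document}
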